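\documentclass[11pt]{amsart}

\usepackage[margin=1in]{geometry}
\usepackage[all,cmtip]{xy}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}
\newtheorem{claim}{Claim}

\def\N{\mathbb{N}}
\def\Z{\mathbb{Z}}
\def\Q{\mathbb{Q}}
\def\T{\mathbb{T}}
\def\cont{\mathfrak{c}}
\def\A{\mathsf{O}}
\def\B{\mathsf{P}}
\def\Sp{\mathsf{Sp}}
\def\Ssp{\mathsf{Ssp}}
\def\cf{\operatorname{cf}}
\def\res{\mathord{\restriction}}
\def\cat{{}^\frown}

\begin{document}

\title{Pseudocompact Abelian groups and winning strategies in open-point games}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In the games $\Ssp(X)$ and $\Sp(X)$ of Dorantes-Aldama and Shakhmatov, Player $\A$ names open sets and Player $\B$ picks a point in each of them, aiming at a convergent subsequence or an accumulation point, respectively. They asked whether every Abelian group with a pseudocompact group topology has a group topology for which $\B$ has a stationary winning strategy. We prove that, for both games, this is independent of ZFC, relative to large cardinals. Under $V=L$ every such group has a group topology with a dense sequentially compact subspace, and the Singular Cardinal Hypothesis gives a dense countably compact subspace. On the other hand, we show in ZFC that a winning strategy for $\B$ in $\Sp(G)$ restricts the cardinality of $G$ in a way that pseudocompactness consistently does not. For torsion groups and for torsion-free groups this gives an algebraic characterization in ZFC. For the game $\Ssp$, even GCH does not decide the question. We also answer a second question of the same authors by constructing, in ZFC, an $\omega$-bounded group $G$ such that $\A$ has a stationary winning strategy in $\Ssp(G)$.
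\end{abstract}

\maketitle

{\em Throughout, spaces are non-empty and Tychonoff, and groups are Abelian unless stated otherwise.}

We write $\N=\{1,2,\dots\}$, $\T=\mathbb{R}/\Z$ and $\cont=2^\omega$. The cyclic group of order $q$ is $\Z(q)$, and $A^{(\kappa)}$ is the direct sum of $\kappa$ copies of $A$. For a group $G$, we denote its free rank by $r_0(G)$ and put
$$\delta(G)=\min\{|nG|:n\in\N\}.$$
The group $G$ is {\em bounded\/} if $nG=\{0\}$ for some $n\in\N$. Otherwise $\delta(G)$ is infinite. SCH stands for the Singular Cardinal Hypothesis.

\section{Introduction}

\begin{definition}[\cite{DoS}]
Two players play infinitely many rounds on a space $X$. In round $n\in\N$, Player $\A$ names a non-empty open set $U_n$, and then Player $\B$ names a point $x_n\in U_n$.
\begin{itemize}
\item[(i)] In the game $\Ssp(X)$, Player $\B$ wins exactly when $(x_n)$ has a convergent subsequence.
\item[(ii)] In the game $\Sp(X)$, Player $\B$ wins exactly when $(x_n)$ has an accumulation point in $X$.
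\item[(iii)] A strategy is {\em stationary\/} if it uses only the opponent's latest move.
\end{itemize}
\end{definition}

By \cite[Theorem 5.2]{DoS}, $\B$ has a stationary winning strategy in $\Ssp(X)$ if and only if $X$ has a dense subset $D$ such that every sequence in $D$ has a subsequence converging in $X$. The same holds for $\Sp(X)$ and accumulation points; such spaces are called {\em countably pracompact}. If $\B$ can win whenever $\A$ announces all the sets $U_n$ in advance, then $X$ is called {\em selectively sequentially pseudocompact\/} or {\em selectively pseudocompact}, according to the game. We shall use the following implications from \cite[Diagram 4]{DoS}.

{\small
$$
\xymatrix@R=16pt{
\text{dense sequentially compact subspace}\ar[r]\ar[d] & \text{dense countably compact subspace}\ar[d]\\
\B\text{ has a stationary winning strategy in }\Ssp\ar[r] & \B\text{ has a stationary winning strategy in }\Sp\ar[d]\\
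\text{pseudocompact} & \B\text{ has a winning strategy in }\Sp\ar[l]
}
$$
\begin{center}Diagram 1.\end{center}
}

A pseudocompact group need not be selectively pseudocompact \cite{GT}, and a selectively pseudocompact group need not be countably pracompact \cite{TT}. It is a different matter whether these properties place different restrictions on the {\em algebraic\/} structure of a group. The groups admitting a pseudocompact group topology were studied in \cite{DSh} and have recently been described completely in \cite{DDS}. Under SCH, the torsion and the torsion-free ones admit a selectively sequentially pseudocompact group topology \cite{DoS2}. Every torsion-free group of size $\cont$ even admits a countably compact group topology \cite{TR}. Dorantes-Aldama and Shakhmatov asked how far one can go for arbitrary groups.

\begin{question}[{\cite[Question 10.4]{DoS}}]\label{main:question}
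Suppose that $G$ admits a pseudocompact group topology. Must $G$ admit a group topology for which $\B$ has a stationary winning strategy
\begin{itemize}
\item[(i)] in $\Ssp(G)$?
\item[(ii)] in $\Sp(G)$?
\end{itemize}
\end{question}

Our main result is that {\em both items are independent of ZFC\/}, relative to large cardinals (Corollary~\ref{cor:independence}).

The positive answers give more than was asked. Under $V=L$, all six properties in Diagram~1 define the same class of abstract groups, which we describe explicitly (Theorem~\ref{thm:L}). Under SCH, the same is true of the four properties that do not mention sequential compactness or $\Ssp$ (Theorem~\ref{thm:SCH}).

The negative answers have two different causes. First, we prove in ZFC that if $\B$ has a winning strategy in $\Sp(G)$ and $G$ is infinite, then $\sigma^\omega\le|G|\le2^\sigma$ for some infinite cardinal $\sigma$ (Corollary~\ref{cor:size}). In a model of Gitik and Shelah, some pseudocompact Boolean group violates this. Second, consistently with GCH, the group $\Z^{(\omega_1)}\oplus(\Q/\Z)^{(\omega_3)}$ is a counterexample to item (i), although not to item (ii) (Theorem~\ref{thm:ideal}).

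Sections~\ref{sec:embed} and~\ref{sec:algebra} contain the construction of the topologies. Section~\ref{sec:thin} supplies the Kurepa-type families which it needs under $V=L$, and Section~\ref{sec:positive} derives the positive answers. In Section~\ref{sec:size} we prove the cardinality theorem and deduce a ZFC characterization covering torsion and torsion-free groups. The counterexamples are in Section~\ref{sec:negative}. Section~\ref{sec:bounded} answers \cite[Question 10.3]{DoS} negatively in ZFC.

\section{Placing a $\Sigma$-product densely in a given group}\label{sec:embed}

\begin{definition}
A family $\mathcal{F}$ of subsets of a set $S$ is {\em thin\/} if $\{A\cap C:A\in\mathcal{F}\}$ is countable for every countable $C\subseteq S$.
\end{definition}

For example, the singletons of $S$ form a thin family.

\begin{notation}
(i) In this section $(R,M)$ is either $(\Z,\T)$, or $(\Z/q\Z,\Z(q))$ for a prime power $q$. For an infinite cardinal $\sigma$, the power $M^\sigma$ is an injective $R$-module which contains a copy of every $R$-module of size at most $2^\sigma$. Indeed, $\T^\sigma$ is divisible with all ranks equal to $2^\sigma$, and $\Z(q)^\sigma\cong\Z(q)^{(2^\sigma)}$.

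(ii) If $0\in Y\subseteq M^\sigma$, we let
$$\Sigma Y=\{x\in Y^{\omega_1}: x(\xi)=0\text{ for all but countably many }\xi\}.$$

(iii) We fix a free ultrafilter $\mathcal{U}$ on $\N$. A space is {\em $\mathcal{U}$-compact\/} if every sequence in it has a $\mathcal{U}$-limit. This property is productive and implies countable compactness.
\end{notation}

\begin{lemma}\label{lem:Y}
Let $\kappa$ and $\sigma$ be infinite cardinals.
\begin{itemize}
\item[(i)] If $\sigma\le2^\kappa$, then $M^\sigma$ has a dense subset $Y\ni0$ such that $\Sigma Y$ is $\mathcal{U}$-compact and $|\Sigma Y|\le\kappa^\omega$.
\item[(ii)] If $\kappa$ has a thin family of $\sigma$ subsets, then $M^\sigma$ has a dense subset $Y\ni0$ such that $\Sigma Y$ is sequentially compact and $|\Sigma Y|\le\kappa^\omega$.
\end{itemize}
\end{lemma}

\begin{proof}
Note that $|Y|\le\kappa^\omega$ implies $|\Sigma Y|\le\kappa^\omega$.

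(i) By the Hewitt--Marczewski--Pondiczery theorem, $M^\sigma$ has a dense subset of size at most $\kappa$. Add $0$ to it and close under $\mathcal{U}$-limits in $\omega_1$ steps. The resulting set $Y$ is $\mathcal{U}$-compact and has size at most $\kappa^\omega$. Every sequence in $\Sigma Y$ lies in a countable power of $Y$, so $\Sigma Y$ is $\mathcal{U}$-compact.

(ii) Let $\mathcal{F}$ be such a family, and identify $M^\sigma$ with $M^{\mathcal{F}}$. For a countable set $C\subseteq\kappa$, put
$$Y_C=\{y\in M^{\mathcal{F}}: y(A)=y(B)\text{ whenever }A\cap C=B\cap C\}.$$
Since $\mathcal{F}$ is thin, $Y_C$ is compact and metrizable. The union $Y$ of all the sets $Y_C$ has size at most $\kappa^\omega$. It is dense, because finitely many members of $\mathcal{F}$ are distinguished by a finite set $C$. Every sequence in $\Sigma Y$ lies in a countable power of a single $Y_C$, so it has a convergent subsequence.
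\end{proof}

\begin{lemma}\label{lem:g}
Let $\sigma$ be infinite, $0<\xi<\omega_1$ and $Z=(M^\sigma)^\xi$. There is a continuous map $g:Z\to M^\sigma$ such that $\sum_{i\le r} n_ig(z_i)\ne0$ whenever $z_1,\dots,z_r\in Z$ are distinct and $n_1,\dots,n_r\in R$ are not all zero.
\end{lemma}

\begin{proof}
There is a family $\{u_\alpha:\alpha<\sigma\}$ of continuous maps $Z\to M$ which is dense in $M^Z$. If $M$ is finite, take all continuous maps; here $Z$ is compact, zero-dimensional and of weight $\sigma$. If $M=\T$, compose the members of a norm-dense subset of $C(Z,\mathbb{R})$ of size $\sigma$ with $\mathbb{R}\to\T$. The set $\{u\in M^Z:\sum n_iu(z_i)\neq0\}$ is open and non-empty, so it contains some $u_\alpha$. Hence $g(z)=(u_\alpha(z))_{\alpha<\sigma}$ is as required.
\end{proof}

Pseudocompact topologies are usually obtained by mapping a free subgroup onto a $G_\delta$-dense independent set \cite{DSh}. The next theorem makes a prescribed dense set independent by a triangular change of coordinates.

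\begin{theorem}\label{thm:embed}
Let $\sigma$ be infinite and let $Y\ni0$ be dense in $M^\sigma$. Suppose that $G$ is an $R$-module with $|G|\le2^\sigma$ which has a free submodule $F$ of rank $|\Sigma Y|$. Then $G$ has a group topology in which a continuous image of $\Sigma Y$ is dense.
\end{theorem}

\begin{proof}
Put $K=(M^\sigma)^{\omega_1}$. For a successor ordinal $\xi<\omega_1$, let $g_\xi:(M^\sigma)^\xi\to M^\sigma$ be the map from Lemma~\ref{lem:g}. For the other ordinals $\xi<\omega_1$, let $g_\xi=0$. Define a continuous map $e:\Sigma Y\to K$ by
$$e(x)(\xi)=x(\xi)+g_\xi(x\res\xi).$$

\begin{claim}\label{cl:dense}
The set $e(\Sigma Y)$ is dense in $K$.
\end{claim}

\begin{proof}
Let $\xi_1<\dots<\xi_k<\omega_1$, and let $O_1,\dots,O_k$ be non-empty open subsets of $M^\sigma$. Put $x(\xi)=0$ for $\xi\notin\{\xi_1,\dots,\xi_k\}$. For $j=1,\dots,k$ in turn, choose $x(\xi_j)\in Y\cap(O_j-g_{\xi_j}(x\res\xi_j))$. Then $e(x)(\xi_j)\in O_j$ for all $j$.
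\end{proof}

Let $F'$ be the submodule generated by $e(\Sigma Y)$. Let $\Delta\cong M^\sigma$ be the submodule of $K$ consisting of the constant functions $\omega_1\to M^\sigma$.

\begin{claim}\label{cl:free}
The module $F'$ is free of rank $|\Sigma Y|$, and $F'\cap\Delta=\{0\}$.
\end{claim}

\begin{proof}
Let $x_1,\dots,x_r\in\Sigma Y$ be distinct, let $n_1,\dots,n_r\in R$ be not all zero, and put $w=\sum n_ie(x_i)$. If $\xi$ lies above the supports of all $x_i$, then the points $x_i\res\xi$ are distinct and $w(\xi)=\sum n_ig_\xi(x_i\res\xi)$. This is non-zero when $\xi$ is a successor, and zero when $\xi$ is a limit. Thus $w\ne0$ and $w\notin\Delta$.
\end{proof}

Since $\Delta$ is injective, the projection $F'\oplus\Delta\to\Delta$ extends to a homomorphism $K\to\Delta$. Its kernel $K_0$ contains $F'$ and satisfies $K=K_0\oplus\Delta$, so $K_0$ is injective too. Extend an isomorphism $F\to F'$ to a homomorphism $j:G\to K_0$. Since $|G/F|\le2^\sigma$, there is a homomorphism $\psi:G\to\Delta$ with kernel $F$. Then $j+\psi:G\to K$ is a monomorphism whose image contains $F'$. By Claim~\ref{cl:dense}, the topology that it induces on $G$ is as required.
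\end{proof}

\section{Sufficient algebraic conditions}\label{sec:algebra}

\begin{definition}
A pair $(\rho,\nu)$ of cardinals is:
\begin{itemize}
\item[(i)] {\em c-balanced\/} if $\kappa^\omega\le\rho$ and $\nu\le2^{2^\kappa}$ for some infinite $\kappa$;
\item[(ii)] {\em s-balanced\/} if $\kappa^\omega\le\rho$ and $\nu\le2^\sigma$ for some infinite $\kappa$ and $\sigma$ such that $\kappa$ has a thin family of $\sigma$ subsets.
\end{itemize}
A group $G$ is {\em c-balanced\/} ({\em s-balanced\/}) if all the following pairs are: $(|nG|,|nG|)$ for every $n\in\N$ with $nG$ infinite, and $(r_0(G),\delta(G))$ in case $G$ is unbounded.
\end{definition}

\begin{theorem}\label{thm:balanced}
Every c-balanced group has a group topology with a dense countably compact subspace. Every s-balanced group has a group topology with a dense sequentially compact subspace.
\end{theorem}

\begin{proof}
We first decompose the given group $G$, much as in \cite[Lemma 4.1]{GM} and \cite[Lemma~4.6]{DoS2}. Fix $n\in\N$ with $|nG|=\delta(G)$. If $G$ is bounded, put $H_0=\{0\}$. Otherwise, let $H_0$ be a pure subgroup of size $\delta(G)$ containing $nG$. The quotient $G/H_0$ is bounded, hence a direct sum of cyclic groups, so $H_0$ is a direct summand by Kulikov's theorem; see \cite[\S\S17, 26, 28]{Fu}. Thus
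$$G\cong H_0\oplus\bigoplus_q\Z(q)^{(\alpha_q)},$$
where $q$ runs over the prime powers dividing $n$. Let $H$ be the sum of $H_0$ and those summands for which $\alpha_q$ is finite or $\alpha_q\le\delta(G)$. If $G$ is bounded, then $H$ is finite. Otherwise, $|H|=\delta(G)$ and $r_0(H)=r_0(G)$. All the remaining $\alpha_q$ are infinite and greater than $|H|$.

Let $q=p^j$ index a remaining summand. Among the remaining powers $q'\ge q$ of $p$, let $q^*$ be the largest one at which $\alpha_{q'}$ attains its maximum. Collect into a block $B_{q^*}$ all summands with the same $q^*$. Then $B_{q^*}$ is a $\Z/q^*\Z$-module of size $\alpha_{q^*}$ with a free submodule of rank $\alpha_{q^*}$.

Let $n'$ be the largest divisor of $n$ coprime to $p$, and put $m=n'q^*/p$. Multiplication by $m$ kills the summands belonging to other primes and to smaller powers of $p$. It does not kill $\Z(q^*)$. The group $H$ and the summands belonging to larger powers of $p$ have size less than $\alpha_{q^*}$. Therefore $|mG|=\alpha_{q^*}$, and the pair $(\alpha_{q^*},\alpha_{q^*})$ is balanced in the relevant sense.

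Apply Lemma~\ref{lem:Y} and Theorem~\ref{thm:embed} to each block, with $R=\Z/q^*\Z$. If $H$ is infinite, apply them also to $H$, with $R=\Z$. In the c-balanced case we take $\sigma=2^\kappa$. Each of these finitely many summands acquires a group topology with a dense $\mathcal{U}$-compact subspace in the c-balanced case, and a dense sequentially compact subspace in the s-balanced case. Both properties pass to finite products.
\end{proof}

\begin{remark}
The word ``dense'' cannot be dropped. The group $\Z^{(\cont)}\oplus\Z(2)^{(\omega)}$ is s-balanced. Its subgroup $\{x:2x=0\}$ is countably infinite and closed in every group topology, so no such topology is countably compact.
\end{remark}

\section{Large thin families in the constructible universe}\label{sec:thin}

\begin{theorem}\label{thm:thin}
Assume $V=L$. Every cardinal $\kappa$ of uncountable cofinality has a thin family of $\kappa^+$ subsets.
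\end{theorem}

For regular $\kappa$, this is the generalized Kurepa hypothesis $\mathrm{KH}(\kappa,\omega_1)$. It holds in $L$ by theorems of Solovay ($\kappa=\omega_1$) and Jensen; see \cite[Chapter VII, \S3]{Dev}. So we have to treat singular $\kappa$. At singular cardinals of {\em countable\/} cofinality, Kurepa families were obtained by Prikry in $L$ and by Todorcevic from $\square$; see \cite{To}. We use the scales that $\square$ gives at such cardinals \cite{CFM} and thread them together.

\begin{proof}[Proof for singular $\kappa$]
Let $\theta=\cf\kappa$. Fix a strictly increasing continuous sequence $(\kappa_\eta)_{\eta\le\theta}$ of cardinals with $\kappa_0\ge\theta$ and $\kappa_\theta=\kappa$. For a limit ordinal $\xi\le\theta$, put $\Pi_\xi=\prod_{\eta<\xi}\kappa_\eta^+$. On $\Pi_\xi$, the symbols $<^*$, $\le^*$ and $=^*$ denote comparison on a final segment of $\xi$. Every family $\{h_\alpha:\alpha<\kappa_\xi\}\subseteq\Pi_\xi$ has a $<^*$-upper bound, namely $\eta\mapsto\sup\{h_\alpha(\eta)+1:\alpha<\kappa_\eta\}$. Let $E=\{\xi<\theta:\cf\xi=\omega\}$.

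\begin{claim}\label{cl:scale}
For each $\xi\in E$ there is a $<^*$-increasing and $<^*$-cofinal sequence $(f^\xi_\gamma)_{\gamma<\kappa_\xi^+}$ in $\Pi_\xi$ with the following property. If $\gamma<\kappa_\xi^+$ and $\cf\gamma=\omega_1$, then there are an unbounded set $A\subseteq\gamma$ and $\eta_0<\xi$ such that $f^\xi_\beta(\eta)<f^\xi_{\beta'}(\eta)$ whenever $\beta<\beta'$ belong to $A$ and $\eta_0\le\eta<\xi$.
\end{claim}

\begin{proof}
Put $\mu=\kappa_\xi$. By $\square_\mu$, for limit $\gamma<\mu^+$ there are clubs $C_\gamma\subseteq\gamma$ of order type at most $\mu$ such that $C_\beta=C_\gamma\cap\beta$ for all limit points $\beta$ of $C_\gamma$. By GCH, we can write $\Pi_\xi=\{h_\gamma:\gamma<\mu^+\}$. Recursively choose $f^\xi_\gamma$ to be $<^*$-above $h_\gamma$ and all its own predecessors. If $\gamma$ is a limit, increase it so that $f^\xi_\gamma(\eta)>f^\xi_\beta(\eta)$ for all $\beta\in C_\gamma$ whenever $|C_\gamma|\le\kappa_\eta$.

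If $\cf\gamma=\omega_1$, then the order type of $C_\gamma$ is less than $\mu$, because $\cf\mu=\omega$. Take $\eta_0<\xi$ with $|C_\gamma|\le\kappa_{\eta_0}$, and let $A$ be the set of limit points of $C_\gamma$ below $\gamma$.
\end{proof}

Call $g\in\Pi_\theta$ {\em exact\/} if it is the pointwise supremum of a pointwise non-decreasing sequence $(g_i)_{i<\omega_1}$ in $\Pi_\theta$ such that, for each $\xi\in E$, some strictly increasing sequence $(\gamma^\xi_i)_{i<\omega_1}$ in $\kappa_\xi^+$ satisfies
\begin{equation}\label{eq:exact}
g_i\res\xi<^*f^\xi_{\gamma^\xi_i}\le g_{i+1}\res\xi\qquad(i<\omega_1).
\end{equation}
Fix such witnesses for each exact $g$, and put $\gamma(g,\xi)=\sup_{i<\omega_1}\gamma^\xi_i$.

\begin{claim}
There are at least $\kappa^+$ exact functions.
\end{claim}

\begin{proof}
Every $g_0\in\Pi_\theta$ lies below an exact function. Indeed, given $g_i$, use Claim~\ref{cl:scale} to choose all $\gamma^\xi_i$. Since $|E|\le\kappa_0$, some $g_{i+1}\ge g_i$ satisfies \eqref{eq:exact} for all $\xi\in E$. At limit steps and at the end take pointwise suprema; these lie in $\Pi_\theta$ because $\omega_1\le\kappa_0$. Now recall that any $\kappa$ members of $\Pi_\theta$ have a $<^*$-upper bound.
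\end{proof}

\begin{claim}\label{cl:eub}
Let $g,g'$ be exact, $\xi\in E$ and $\gamma=\gamma(g,\xi)$. Then $f^\xi_\beta<^*g\res\xi\le^*f^\xi_\gamma$ for all $\beta<\gamma$. If $\gamma(g',\xi)=\gamma$, then $g\res\xi=^*g'\res\xi$.
\end{claim}

\begin{proof}
The first inequality follows from \eqref{eq:exact}. Suppose that $u\in\Pi_\xi$ is $\le^*$-above $f^\xi_\beta$ for all $\beta<\gamma$. Then $g_i\res\xi\le^*u$ for all $i$. Since $\cf\xi=\omega$, one final segment of $\xi$ witnesses this for uncountably many $i$. By monotonicity, $g\le u$ on that segment. Apply this to $u=f^\xi_\gamma$ and to $u=g'\res\xi$, and use the symmetry between $g$ and $g'$.
\end{proof}

We identify functions with their graphs, which are subsets of $\theta\times\kappa$. It remains to show that the exact functions form a thin family. Fix a countable set $C\subseteq\theta\times\kappa$. For $\xi\in E$, let $\mathcal{G}_\xi$ consist of the exact $g$ such that $(\eta,g(\eta))\in C$ for cofinally many $\eta<\xi$.

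\begin{claim}\label{cl:few}
The set $\{\gamma(g,\xi):g\in\mathcal{G}_\xi\}$ is countable for each $\xi\in E$.
\end{claim}

\begin{proof}
Otherwise, let $\gamma$ be the supremum of its first $\omega_1$ elements, and take $A$ and $\eta_0$ from Claim~\ref{cl:scale}. For $i<\omega_1$, choose $g^i\in\mathcal{G}_\xi$ and $\beta_i,\beta_i'\in A$ so that $\beta_i<\gamma(g^i,\xi)<\beta'_i<\beta_j$ whenever $i<j$. By Claim~\ref{cl:eub}, $f^\xi_{\beta_i}<^*g^i\res\xi<^*f^\xi_{\beta_i'}$. For uncountably many $i$, both inequalities hold on the same interval $[\eta_1,\xi)$, where $\eta_0\le\eta_1<\xi$. If $i<j$ are two such indices and $\eta\in[\eta_1,\xi)$, then
$$g^i(\eta)<f^\xi_{\beta'_i}(\eta)<f^\xi_{\beta_j}(\eta)<g^j(\eta).$$
So uncountably many of the graphs $g^i\res[\eta_1,\xi)$ are pairwise disjoint. Each of them meets the countable set $C$, a contradiction.
\end{proof}

We prove by induction on $\xi\le\theta$ that $\mathcal{T}_\xi=\{C\cap(g\res\xi):g\text{ is exact}\}$ is countable. A member of $\mathcal{T}_{\xi+1}$ is a member of $\mathcal{T}_\xi$ together with at most one point of $C$. If $\cf\xi>\omega$, then $\mathcal{T}_\xi=\mathcal{T}_\zeta$ for some $\zeta<\xi$.

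Let $\xi\in E$, and let $(\xi_n)_{n\in\N}$ be increasing and cofinal in $\xi$. If $g\notin\mathcal{G}_\xi$, then $C\cap(g\res\xi)\in\bigcup_n\mathcal{T}_{\xi_n}$. By Claims~\ref{cl:eub} and~\ref{cl:few}, there are countably many functions such that each $g\in\mathcal{G}_\xi$ agrees with one of them on some interval $[\xi_n,\xi)$. The set $C\cap(g\res\xi)$ is determined by that function, by $n$ and by a member of $\mathcal{T}_{\xi_n}$. Hence $\mathcal{T}_\xi$ is countable. The case $\xi=\theta$ completes the proof.
\end{proof}

\section{Positive answers under SCH and under $V=L$}\label{sec:positive}

Recall that a pseudocompact group, Abelian or not, is a Baire space and is precompact \cite{CR}. If it is infinite, then its size is at least $\cont$ \cite{vD}. If it is Abelian and not torsion, then its free rank is at least $\cont$ \cite{CvM,DSh}. The next lemma is a standard category argument; compare \cite{vD,DGB}.

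\begin{lemma}\label{lem:baire}
Let $G$ be a pseudocompact group.
\begin{itemize}
\item[(i)] If $G$ is infinite and $\cf|G|=\omega$, then $|G|\le2^{2^\kappa}$ for some infinite $\kappa<|G|$.
\item[(ii)] If $G$ is unbounded, then $r_0(G)\ge\cont$ and $\delta(G)\le2^{2^\kappa}$ for some infinite $\kappa\le r_0(G)$. If $\cf r_0(G)=\omega$, then one can take $\kappa<r_0(G)$.
\end{itemize}
\end{lemma}

\begin{proof}
The closure of a set of infinite size $\kappa$ has size at most $2^{2^\kappa}$. Moreover, if countably many closed subgroups cover $G$, then one of them is open and so has finite index.

(i) Write $G$ as the union of countably many infinite subgroups of smaller size. The closure of one of them has finite index.

(ii) Suppose that $F_1\subseteq F_2\subseteq\cdots$ are subgroups and $G/\bigcup_kF_k$ is torsion. The closed subgroups $\{x\in G:nx\in\overline{F_k}\}$ cover $G$, so one of them has finite index. Hence $mG\subseteq\overline{F_k}$ for some $m,k\in\N$. Taking $F_k=\{0\}$, we see that $G$ is not torsion, so $r_0(G)\ge\cont$.

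Let $F$ be a free subgroup such that $G/F$ is torsion. Then $|F|=r_0(G)$. Take $F_k=F$ for all $k$ or, when $\cf|F|=\omega$, take an increasing sequence of smaller infinite subgroups with union $F$.
\end{proof}

\begin{theorem}\label{thm:SCH}
Assume SCH. A group admits a pseudocompact group topology if and only if it is c-balanced, and if and only if it admits a group topology with a dense countably compact subspace.
\end{theorem}

\begin{proof}
By Theorem~\ref{thm:balanced} and Diagram~1, it suffices to show that a pseudocompact group $G$ is c-balanced. Under SCH, $\kappa^\omega\le\max\{\kappa^+,\cont\}$ for all infinite $\kappa$, and $\nu^\omega=\nu$ whenever $\nu\ge\cont$ has uncountable cofinality \cite[Theorem 5.22]{Je}.

Let $\nu=|nG|$ be infinite. Since $nG$ is pseudocompact, $\nu\ge\cont$. If $\cf\nu>\omega$, then $\kappa=\nu$ shows that $(\nu,\nu)$ is c-balanced. Otherwise, use the cardinal $\kappa$ from Lemma~\ref{lem:baire}(i), applied to $nG$. If $G$ is unbounded, then the cardinal $\kappa$ from Lemma~\ref{lem:baire}(ii) satisfies $\kappa^\omega\le r_0(G)$, so $(r_0(G),\delta(G))$ is c-balanced.
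\end{proof}

\begin{theorem}\label{thm:L}
Assume $V=L$. For every group $G$, the following are equivalent:
\begin{itemize}
\item[(i)] $G$ admits a pseudocompact group topology;
\item[(ii)] $G$ admits a group topology with a dense sequentially compact subspace;
\item[(iii)] each $|nG|$ is finite or has uncountable cofinality; and if $G$ is unbounded, then $r_0(G)$ has uncountable cofinality and $\delta(G)\le r_0(G)^{++}$.
\end{itemize}
\end{theorem}

\begin{proof}
(ii)$\to$(i) is part of Diagram~1.

(i)$\to$(iii). By GCH, an uncountable cardinal of countable cofinality is a strong limit. So Lemma~\ref{lem:baire}(i), applied to $nG$, gives the first condition. Since $r_0(G)\le\delta(G)$, Lemma~\ref{lem:baire}(ii) gives the second.

(iii)$\to$(ii). If $\nu=|nG|$ is infinite, then $\nu^\omega=\nu$, and the singletons of $\nu$ show that $(\nu,\nu)$ is s-balanced. Let $G$ be unbounded and $\rho=r_0(G)$. Then $\rho^\omega=\rho$ and $\delta(G)\le2^{\rho^+}$. By Theorem~\ref{thm:thin}, the pair $(\rho,\delta(G))$ is s-balanced. Now apply Theorem~\ref{thm:balanced}.
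\end{proof}

\section{The size of a space on which Player $\B$ has a winning strategy}\label{sec:size}

No additional axioms are used in this section. For a pseudocompact space, the first hypothesis of the next theorem gives $|X|>\lambda$ by a category argument. We shall see in Section~\ref{sec:negative} that it need not give more. The partition argument in Claim~\ref{cl:partition} is in the style of Rubin and Shelah \cite{RS}.

\begin{theorem}\label{thm:size}
Let $\lambda$ be an uncountable strong limit cardinal of countable cofinality, and let $X$ be a space whose non-empty open sets all have size at least $\lambda$. If $\B$ has a winning strategy in $\Sp(X)$, then $|X|\ge2^\lambda$.
\end{theorem}

\begin{proof}
Let $\tau$ be such a strategy. Choose infinite cardinals $\theta_0<\theta_1<\cdots$ with supremum $\lambda$ such that $2^{\mu_n}\le\theta_{n+1}$, where $\mu_n=(2^{2^{\theta_n}})^+$.

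A {\em position\/} of length $|s|=n\ge0$ is a decreasing sequence $s=(U_1,\dots,U_n)$ of non-empty open sets. We put $U(s)=U_n$, with $U(\emptyset)=X$. For $n\ge1$, the answer of $\B$ is a point $\tau(s)\in U(s)$. Choosing $\mu_n$ points of $U(s)$ and separating each pair of them, we obtain a continuous map
$$f_s:X\to[0,1]^{\mu_n}\quad\text{with}\quad|f_s(U(s))|\ge\mu_n.$$
A family $\mathcal{V}$ of non-empty open subsets of $U(s)$ is {\em large at $s$\/} if, for every $S\subseteq[0,1]^{\mu_n}$ with $|S|\le\theta_n$, some $V\in\mathcal{V}$ satisfies $\overline{f_s(V)}\cap\overline S=\emptyset$. Since $|\overline S|<\mu_n$, the family of all non-empty open subsets of $U(s)$ is large at $s$. A union of at most $\theta_n$ families that are not large at $s$ is not large at $s$, as the union of the witnessing sets $S$ shows.

An {\em $s$-tree\/} is a set $T\ni s$ of positions extending $s$, closed under initial segments of length at least $|s|$, such that $\{V:t\cat V\in T\}$ is large at $t$ for every $t\in T$.

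\begin{claim}\label{cl:partition}
Let $T$ be an $s$-tree, $|s|=n$, and let $c:T\to C$ be a map with $|C|^\omega\le\theta_n$. Then there is an $s$-tree contained in $T$ on which $c(t)$ depends only on $|t|$.
\end{claim}

\begin{proof}
For each sequence $a=(a_m)_{m\ge n}$ in $C$, define
$$T^0_a=\{t\in T:c(t)=a_{|t|}\},\qquad T_a^{\alpha+1}=\big\{t\in T^\alpha_a:\{V:t\cat V\in T_a^\alpha\}\text{ is large at }t\big\},$$
and take intersections at limit ordinals. Let $T_a^\infty$ be the eventual value. If $s\in T^\infty_a$ for some $a$, then the positions whose initial segments of length at least $n$ all lie in $T^\infty_a$ form the required tree.

Suppose that there is no such $a$. For $t\in T_a^0\setminus T_a^\infty$, let $r_a(t)$ be the ordinal $\alpha$ with $t\in T^\alpha_a\setminus T_a^{\alpha+1}$. The family $\mathcal{N}_a(t)=\{V:t\cat V\in T_a^{r_a(t)}\}$ is not large at $t$. There are at most $\theta_n$ sequences $a$. So we can build positions $t_n=s,t_{n+1},\dots$ in $T$ such that $t_{m+1}=t_m\cat V$, where $V$ belongs to none of the families $\mathcal{N}_a(t_m)$ that are defined. Now put $a_m=c(t_m)$. All $t_m$ lie in $T_a^0$, and $t_n\notin T_a^\infty$. By induction, $t_{m+1}\notin T_a^\infty$ and $r_a(t_{m+1})<r_a(t_m)$ for all $m\ge n$. This is impossible.
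\end{proof}

For $n\ge0$ and $\eta\in\prod_{i<n}\theta_i$, we define a position $s_\eta$ of length $n$ and an $s_\eta$-tree $T_\eta$. Start with the empty position and the tree of all positions. Suppose that $s=s_\eta$ and $T_\eta$ are defined.

For each $V$ with $s\cat V\in T_\eta$, the members of $T_\eta$ extending $s\cat V$ form an $(s\cat V)$-tree. Apply Claim~\ref{cl:partition} to this tree and the map $t\mapsto f_s(\tau(t))$; this is possible because $2^{\mu_n}\le\theta_{n+1}$. We obtain an $(s\cat V)$-tree $T^V\subseteq T_\eta$ such that
$$S_V=\{f_s(\tau(t)):t\in T^V\}$$
is countable. Note that $S_V\subseteq f_s(V)$. By largeness, we can recursively choose sets $V_\xi$ with $s\cat V_\xi\in T_\eta$, for $\xi<\theta_n$, so that $\overline{f_s(V_\xi)}$ misses the closure of $\bigcup_{\ze<\xi}S_{V_\ze}$. Then the sets $\overline{S_{V_\xi}}$, $\xi<\theta_n$, are pairwise disjoint. Put
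$$s_{\eta\cat\xi}=s\cat V_\xi,\qquad T_{\eta\cat\xi}=T^{V_\xi},\qquad K_{\eta\cat\xi}=f_s^{-1}\big(\overline{S_{V_\xi}}\big).$$

Each $b\in\prod_{n\ge0}\theta_n$ determines a play according to $\tau$, so the sequence $(\tau(s_{b\res m}))_{m\in\N}$ has an accumulation point $y_b$. If $m\ge n\ge1$, then $s_{b\res m}\in T_{b\res n}$, and so $\tau(s_{b\res m})$ lies in the closed set $K_{b\res n}$. Hence $y_b\in K_{b\res n}$ for all $n\ge 1$. For each $\eta$, the sets $K_{\eta\cat\xi}$ are pairwise disjoint, so the map $b\mapsto y_b$ is injective. Therefore $|X|\ge\prod_n\theta_n=\lambda^\omega=2^\lambda$.
\end{proof}

\begin{cor}\label{cor:size}
Let $G$ be an infinite topological group, not necessarily Abelian. If $\B$ has a winning strategy in $\Sp(G)$, then $\sigma^\omega\le|G|\le2^\sigma$ for some infinite cardinal $\sigma$.
\end{cor}

\begin{proof}
Put $\kappa=|G|$. Since $G$ is pseudocompact, $\kappa\ge\cont$, and by precompactness every non-empty open subset of $G$ has size $\kappa$. Suppose that there is no such $\sigma$. Then $\kappa^\omega>\kappa$. Let $\lambda$ be the least infinite cardinal with $\lambda^\omega>\kappa$, so that $\omega<\lambda\le\kappa$.

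If $\omega\le\mu<\lambda$, then $\mu^\omega\le\kappa$, so $2^\mu<\kappa$ by our supposition. As $(2^\mu)^\omega=2^\mu$, it follows that $2^\mu<\lambda$. Thus $\lambda$ is a strong limit. Since $\lambda^\omega>\lambda$, its cofinality is countable. Now $\kappa<\lambda^\omega=2^\lambda$ contradicts Theorem~\ref{thm:size}.
\end{proof}

The next theorem applies to all torsion groups and all uncountable torsion-free groups. A non-zero countable torsion-free group has no pseudocompact group topology.

\begin{theorem}\label{thm:ZFC}
Suppose that $G$ is torsion, or that $|mG|=r_0(G)$ for some $m\in\N$. The following are equivalent:
\begin{itemize}
\item[(i)] $G$ admits a group topology with a dense sequentially compact subspace;
\item[(ii)] $G$ admits a group topology for which $\B$ has a winning strategy in $\Sp(G)$;
\item[(iii)] $G$ is bounded if it is torsion, and for each $n\in\N$, either $nG$ is finite or $\sigma^\omega\le|nG|\le2^\sigma$ for some infinite $\sigma$.
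\end{itemize}
\end{theorem}

\begin{proof}
(i)$\to$(ii) is part of Diagram~1.

(ii)$\to$(iii). The first condition follows from Lemma~\ref{lem:baire}(ii). Player $\B$ wins $\Sp(nG)$ by pulling the moves of $\A$ back along the map $x\mapsto nx$. So Corollary~\ref{cor:size} applies to $nG$.

(iii)$\to$(i). When $nG$ is infinite, the singletons of $\sigma$ show that $(|nG|,|nG|)$ is s-balanced. If $G$ is unbounded, then $r_0(G)=\delta(G)=|mG|$. So $G$ is s-balanced, and Theorem~\ref{thm:balanced} applies.
\end{proof}

\section{Examples showing that both answers can be negative}\label{sec:negative}

Starting from large cardinals, Gitik and Shelah \cite{GS} constructed a model of the following statement.
\begin{itemize}
\item[(GS)] GCH holds below $\aleph_\omega$, $2^{\aleph_\omega}=\aleph_{\omega+2}$, and some subset of $\{0,1\}^{\aleph_\omega}$ of size $\aleph_{\omega+1}$ meets every non-empty $G_\delta$-set.
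\end{itemize}

\begin{theorem}\label{thm:GS}
Assume {\rm(GS)}. The group $G=\Z(2)^{(\aleph_{\omega+1})}$ admits a pseudocompact group topology, but it admits no group topology for which $\B$ has a winning strategy in $\Sp(G)$.
\end{theorem}

\begin{proof}
The set from (GS) generates a $G_\delta$-dense subgroup of $\Z(2)^{\aleph_\omega}$ isomorphic to $G$. This subgroup is pseudocompact by \cite{CR}. In any pseudocompact group topology on $G$, all non-empty open sets have size $\aleph_{\omega+1}$. Since $\aleph_\omega$ is a strong limit and $|G|<2^{\aleph_\omega}$, Theorem~\ref{thm:size} shows that $\B$ has no winning strategy.
\end{proof}

The second example shows that $V=L$ cannot be replaced by GCH in Theorem~\ref{thm:L}. Galvin, Jech and Magidor \cite{GJM}, and independently Laver, showed that the following statement holds after a measurable cardinal is L\'evy collapsed to $\omega_2$ with countable conditions. This forcing preserves GCH.
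\begin{itemize}
\item[(I)] There are a proper $\omega_2$-complete ideal $\mathcal{I}$ on $\omega_2$ containing all singletons, and a family $\mathcal{D}$ of positive sets (sets not in $\mathcal{I}$), such that every positive set contains a member of $\mathcal{D}$ and every decreasing $\omega$-sequence in $\mathcal{D}$ has non-empty intersection.
\end{itemize}

\begin{theorem}\label{thm:ideal}
Assume GCH, and let $G=\Z^{(\omega_1)}\oplus(\Q/\Z)^{(\omega_3)}$. Then $G$ admits a group topology with a dense countably compact subspace. If {\rm(I)} holds, then $G$ admits no group topology for which $\B$ has a stationary winning strategy in $\Ssp(G)$.
\end{theorem}

\begin{proof}
We have $r_0(G)=\omega_1=\omega_1^\omega$ and $|nG|=\omega_3=2^{2^{\omega_1}}$ for all $n\in\N$. So $G$ is c-balanced, and Theorem~\ref{thm:balanced} gives the first assertion.

Assume (I). Suppose that, in some group topology, $G$ has a dense subset $D$ such that every sequence in $D$ has a subsequence converging in $G$. Then $G$ is precompact, so its continuous characters separate points. Their restrictions to $(\Q/\Z)^{(\omega_3)}$ form a group $\Gamma$ with $2^{|\Gamma|}\ge\omega_3$, whence $|\Gamma|\ge\omega_2$. The group $\Gamma$ is torsion-free, because $\Q/\Z$ is divisible. Therefore $G$ has $\omega_2$ continuous characters that are independent over $\Z$. Their diagonal product $\pi:G\to\T^{\omega_2}$ has dense image.

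Put $F=\pi(\Z^{(\omega_1)})$. Let $Y$ be the image under $\pi$ of the set of all limits of convergent sequences from $D$, and put $Y_n=\{y\in Y:ny\in F\}$. Then $Y=\bigcup_{n\in\N}Y_n$.

\begin{claim}\label{cl:n}
There are $n\in\N$ and a finite set $J\subseteq\omega_2$ such that every function from a finite subset of $\omega_2\setminus J$ to $\T$ extends to a member of $Y_n$.
\end{claim}

\begin{proof}
Otherwise, there are finite functions $u_n$, $n\in\N$, with pairwise disjoint domains, such that no member of $Y_n$ extends $u_n$. By density, there are $x_k\in D$ such that $\pi(x_k)$ converges to $u=\bigcup_nu_n$ on the countable domain of $u$. Passing to a convergent subsequence, we obtain a member of $Y$ extending $u$. It belongs to some $Y_n$, a contradiction.
\end{proof}

Fix such $n$ and $J$, and fix two non-empty open arcs $O_0,O_1\subseteq\T$ with disjoint closures.

\begin{claim}\label{cl:split}
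For any positive sets $S_1,\dots,S_r$, there is $x\in D$ such that $\{\alpha\in S_i:n\pi(x)(\alpha)\in O_\varepsilon\}$ is positive for all $i\le r$ and $\varepsilon\in\{0,1\}$.
\end{claim}

\begin{proof}
Let $N$ be the union of $J$ and those sets $S_i\cap f^{-1}(O_\varepsilon)$, with $f\in F$, that belong to $\mathcal{I}$. Since $|F|\le\omega_1$, we have $N\in\mathcal{I}$. Choose distinct points $\alpha_{i,\varepsilon}\in S_i\setminus N$. By Claim~\ref{cl:n}, some $y\in Y_n$ satisfies $ny(\alpha_{i,\varepsilon})\in O_\varepsilon$ for all $i$ and $\varepsilon$. For $f=ny\in F$, each set $S_i\cap f^{-1}(O_\varepsilon)$ has a point outside $N$, so it is positive.

Take $x_k\in D$ with $\pi(x_k)\to y$. Every $\alpha\in S_i\cap f^{-1}(O_\varepsilon)$ satisfies $n\pi(x_k)(\alpha)\in O_\varepsilon$ for all sufficiently large $k$. As $\mathcal{I}$ is countably complete, one threshold for $k$ works on a positive set of such $\alpha$. So $x=x_k$ is as required when $k$ is large enough.
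\end{proof}

Using Claim~\ref{cl:split}, recursively choose sets $S_t\in\mathcal{D}$ for $t\in\{0,1\}^{<\omega}$ and points $z_m\in D$ for $m\in\N$ so that
$$S_{t\cat\varepsilon}\subseteq\{\alpha\in S_t:n\pi(z_m)(\alpha)\in O_\varepsilon\}\quad\text{whenever }|t|=m-1.$$
By (I), for every $b\in\{0,1\}^\N$ there is $\alpha<\omega_2$ with $n\pi(z_m)(\alpha)\in O_{b(m)}$ for all $m$. Hence no subsequence of $(z_m)$ converges, contrary to the choice of $D$.
\end{proof}

\begin{cor}\label{cor:independence}
Relative to the consistency of large cardinals, both items of Question~\ref{main:question} are independent of ZFC. Item {\rm(i)} is independent of ZFC+GCH, while SCH implies a positive answer to item {\rm(ii)}.
\end{cor}

\begin{proof}
By Theorem~\ref{thm:L} and Diagram~1, both answers are positive in $L$. By Theorem~\ref{thm:GS}, both are negative under (GS). The last sentence follows from Theorems~\ref{thm:L}, \ref{thm:ideal} and~\ref{thm:SCH}.
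\end{proof}

Since the failure of SCH has large cardinal strength, large cardinals cannot be avoided in the case of item (ii).

\section{Example of an $\omega$-bounded group on which Player $\A$ wins}\label{sec:bounded}

A group is {\em $\omega$-bounded\/} if each of its countable subsets has compact closure. Such groups are selectively sequentially pseudocompact \cite{DoS1}. In \cite[Question 10.3]{DoS} it is asked whether $\B$ has a stationary winning strategy in $\Ssp(G)$ for every such group $G$. It may happen that the other player has one.

\begin{theorem}
There is, in ZFC, an $\omega$-bounded Boolean group $G$ such that $\A$ has a stationary winning strategy in $\Ssp(G)$.
\end{theorem}

\begin{proof}
Let $W=\Z(2)^{\omega_1}$, regarded as an abstract group. Let $K$ be the compact group of all homomorphisms $W\to\Z(2)$ with the topology of pointwise convergence. For $\alpha<\omega_1$, put
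$$K_\alpha=\{x\in K:x(w)=0\text{ whenever }w\res\alpha=0\}.$$
These compact subgroups form an increasing chain, so $G=\bigcup_{\alpha<\omega_1}K_\alpha$ is $\omega$-bounded.

For $x\in G$, let $a(x)$ be the least $\alpha$ with $x\in K_\alpha$. Let $e_\alpha\in W$ be the characteristic function of $\{\alpha\}$. Player $\A$ begins with $G$ and answers a point $x$ by the open set
$$\{y\in G:y(e_{a(x)})=1\}.$$
This set is non-empty, since it contains the evaluation at $a(x)$.

Let $x_1,x_2,\dots$ be the moves of $\B$, and put $\alpha_n=a(x_n)$. Since $x_{n+1}(e_{\alpha_n})=1$, we have $x_{n+1}\notin K_{\alpha_n}$, so $\alpha_n<\alpha_{n+1}$. Suppose that $w\in W$ takes the value $c_n$ at $\alpha_n$ for each $n$, and vanishes elsewhere. As $x_{n+1}\in K_{\alpha_{n+1}}$,
$$x_{n+1}(w)=c_n+\sum_{i<n}c_i\,x_{n+1}(e_{\alpha_i}).$$
Choosing the $c_n$ recursively, we can make $(x_{n+1}(w))_{n\in\N}$ equal to any prescribed sequence of zeros and ones. Hence $(x_n)$ has no convergent subsequence.
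\end{proof}

\section{Open questions}

Our ZFC characterization in Theorem~\ref{thm:ZFC} does not cover all groups. By Corollary~\ref{cor:size} and Theorem~\ref{thm:balanced}, a positive answer to the next question would complete it for the game $\Sp$. The answer is positive under SCH, by Theorem~\ref{thm:SCH}.

\begin{question}
Let $G$ be an unbounded topological group such that $\B$ has a winning strategy in $\Sp(G)$. Is the pair $(r_0(G),\delta(G))$ c-balanced?
\end{question}

\begin{question}
Does the consistency of a negative answer to Question~\ref{main:question}(i) require large cardinals?
\end{question}

\begin{question}
Under SCH, does every pseudocompact group admit a group topology with a dense countably compact {\em subgroup\/}?
\end{question}

\end{document}
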